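# The Segment Number of Subcubic Graphs: Exact Algorithms and Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *segment number* of a graph is the least number of line segments that make up a straight-line drawing of it. It has been studied for planar drawings, for drawings with crossings, and for crossing-free drawings in space. All three versions are $\exists\mathbb R$-hard for maximum degree 4. For cubic graphs, the worst-case value was known only in the planar triconnected case.

We show that the first two versions can be computed in polynomial time for maximum degree 3. We also close, up to additive constants, all gaps in the bounds of Okamoto, Ravsky, and Wolff [GD'19] for cubic graphs. In the plane, connected, biconnected, and triconnected cubic graphs with $n$ vertices need $5n/6$, $3n/4$, and $n/2$ segments in the worst case. In space, they need $7n/8$, $5n/6$, and $7n/10$.

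## 1 Introduction

Consecutive collinear edges of a drawing appear to the reader as a single stroke. The number of strokes is therefore a natural measure of *visual complexity* [12]. Dujmović, Eppstein, Suderman, and Wood [3] formalized it as follows. In a *drawing*, the vertices are distinct points and each edge is a line segment with no vertex in its interior. A *segment* of the drawing is a maximal path that is drawn straight.

We minimize the number of segments in three models:

- the *planar* model (in $\mathbb R^2$, without crossings), with minimum $\operatorname{seg}_2(G)$;
- the *crossing* model (in $\mathbb R^2$, crossings allowed), with minimum $\operatorname{seg}_\times(G)$;
- the *spatial* model (in $\mathbb R^3$, without crossings), with minimum $\operatorname{seg}_3(G)$.

Allowing bends in the planar model gives a fourth number $\operatorname{seg}_\angle(G)\le \operatorname{seg}_2(G)$.

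**Previous work.** Durocher et al. [4] proved that minimizing segments is NP-hard for plane graphs of maximum degree 4. Okamoto, Ravsky, and Wolff [9] showed that all four numbers are $\exists\mathbb R$-hard to compute for maximum degree 4. For maximum degree 3, efficient algorithms were known for subclasses, such as trees [3], cacti [5], and series-parallel graphs [11]. Mondal et al. [8] and Igamberdiev et al. [7] proved that $\operatorname{seg}_2(G)=n/2+3$ for every triconnected planar cubic graph $G\ne K_4$.

Okamoto et al. also studied cubic graphs according to their connectivity. For biconnected ones, they proved $\operatorname{seg}_\times\le\operatorname{seg}_3\le n+2$ and $\operatorname{seg}_\angle\le n+1$. Their lower bounds appear in Table 1. Apart from the planar triconnected row, we know of no earlier upper bound below $n$ for any row of the table.

**Other related work.** Cornelsen et al. [2] gave parameterized algorithms for the segment number. Chaplick et al. [1] counted the lines that cover a drawing, and Schulz [12] counted circular arcs. For orthogonal drawings of subcubic plane graphs, Rahman et al. [10] showed that the cycles with few outgoing edges determine where corners are needed. Section 2 establishes a similar principle for segments.

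| Cubic graphs | Measure | Existential lower bound | Universal upper bound |
|---|---|---|---|
| connected | $\operatorname{seg}_2,\operatorname{seg}_\angle,\operatorname{seg}_\times$ | $(5n+4)/6$ [9] | $(5n+4)/6$ for $n\ge28$, **Thms. 3, 4** |
| connected | $\operatorname{seg}_3$ | $(7n+6)/8$, **Prop. 1** | $(7n+6)/8$ for $n\ge54$, **Thms. 3, 4** |
| biconnected | $\operatorname{seg}_2,\operatorname{seg}_\angle,\operatorname{seg}_\times$ | $3n/4$ [9] | $3n/4+3$, **Thm. 3** |
| biconnected | $\operatorname{seg}_3$ | $5n/6$ [9] | $5n/6+3$, **Thm. 3** |
| triconnected, not $K_4$ | $\operatorname{seg}_2,\operatorname{seg}_\angle$ | $n/2+3$ | $n/2+3$ [7, 8] |
| triconnected, not $K_4$ | $\operatorname{seg}_\times$ | $n/2+3$ | $n/2+3$, **Cor. 1** |
| triconnected | $\operatorname{seg}_3$ | $7n/10$ [9] | $\lceil 7n/10\rceil+3$, **Thm. 2** |

**Table 1.** Bounds for cubic graphs with $n$ vertices. References to new results are bold.

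**Contribution and outline.** We compute $\operatorname{seg}_2$ and $\operatorname{seg}_\times$ in polynomial time for maximum degree 3 (Section 2). Thus the degree bound in the hardness results for these two numbers is best possible unless P = NP. We then prove the new bounds in Table 1 (Sections 3 and 4).

Our drawings are built from *archfree* paths. Hong and Nagamochi [6] used such paths for convex drawings, and Goeßmann et al. [5] used them to save segments in 4-regular plane graphs. We need a version that does not refer to faces. We obtain it with Tutte's rerouting argument for stable bridges (see [14]).

**Notation and terminology.** Graphs are simple unless stated otherwise. Statements about the planar model assume a planar graph. A graph is *subcubic* if its maximum degree is at most 3. Biconnected graphs have at least three vertices, and a *bridge* is a cut edge.

A vertex is *flat* in a drawing if it lies between two of its neighbors on a line. A *corner* is a vertex of degree at least 2 that is not flat. Let $\eta$ be the number of vertices of odd degree. Counting segment ends in a drawing of a subcubic graph gives

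$$\#\text{segments}=\eta/2+\#\text{corners}.\tag{1}$$

So we minimize corners. A vertex of a drawn subgraph is *extreme* if it is a vertex of the convex hull of that subgraph.

**Observation 1.** A subgraph that contains a cycle has at least three extreme vertices. An extreme vertex all of whose edges belong to the subgraph is not flat.

## 2 Subcubic Graphs in the Plane

This section treats the planar and the crossing model together.

**Overview.** By Observation 1, a biconnected graph needs three corners. It also needs a corner inside each biconnected part that is attached by only two edges. We show that these requirements are essentially sufficient and can be met greedily.

Let $C$ be a biconnected subcubic graph, and let $Z$ be a set of three of its vertices. In the planar model, $Z$ is *admissible* if it lies on one face of some planar embedding of $C$. In the crossing model, every triple is admissible.

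**Definition 1.** A *bead* of $C$ is an induced biconnected subgraph $Y$ in which exactly two vertices, the *poles*, have neighbors outside $Y$. Its other vertices are *inner*. The bead is *$Z$-free* if no inner vertex belongs to $Z$. Let $X(Y)$ be the set of inner vertices that, together with the poles, form an admissible triple of $Y$.

Exactly two edges leave a bead $Y$, so $C-Y$ is connected. In the planar model the poles therefore share a face of $Y$. Hence $X(Y)\neq\emptyset$ in both models.

**Lemma 1.** Suppose that $C$ has no $Z$-free bead. For two vertices $u,v$, let $R$ be induced by $u$, $v$, and the components of $C-\{u,v\}$ that avoid $Z$. Then $R$ has no cycle.

*Proof.* Suppose that it has one. Since $C$ is biconnected, the blocks of $R$ form a chain from $u$ to $v$. Take a block with a cycle. Apart from its entry and exit in the chain, its vertices avoid $Z$ and have no neighbors outside the block. As $|Z|=3$, the block is not all of $C$. So it is a $Z$-free bead. ∎

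**Construction of archfree paths.** We grow a subgraph $H$, starting with the vertices of $Z$ and no edges. Each step adds a path that meets $H$ exactly in its two ends. The added paths form a *path system*.

A *fragment* of $H$ is an edge outside $H$ with both ends in $H$, or a component of $C-V(H)$ together with its edges to $H$. Its vertices in $H$ are its *attachments*; there are at least two. A fragment *arches* a path that contains all its attachments. The system is *archfree* if none of its paths is arched.

**Lemma 2.** Suppose that $C$ has no $Z$-free bead. Let $a,b$ be two attachments of a fragment $B$ of an archfree system. Assume that no other fragment has attachment set $\{a,b\}$. Then some $ab$-path through $B$ can be added such that the system stays archfree.

*Proof.* For an $ab$-path $P$ through $B$, let $U$ be the set of vertices reachable from $V(H)\setminus\{a,b\}$ in $C-V(P)$. Choose $P$ to maximize $|U|$.

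Each new fragment attaches to an interior vertex of $P$, so it arches no old path. By assumption, no remaining old fragment arches $P$. Suppose that a new fragment arches $P$. Call such fragments *arches*. The *span* of an arch is the shortest subpath of $P$ that contains its attachments.

An interior vertex $w$ of a span has no neighbor in $U$. Otherwise we could replace the span by a path through the arch. This path avoids $U$, and $w$ would join $U$.

Start with the span of some arch $A$. As long as an end of the current subpath is interior to a span, add that span. Let $u,v$ be the ends of the final subpath $P'$. Every interior vertex of $P'$ is interior to a span and so has no neighbor in $U$. Its third edge, if present, therefore belongs to an arch. The span of that arch lies in $P'$ by the choice of $u$ and $v$.

Consequently, the interior vertices of $P'$ and of the arches with span in $P'$ form components of $C-\{u,v\}$ that avoid $Z$. But $A\cup P'$ contains a cycle, contrary to Lemma 1. ∎

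**Drawing into a triangle.** Call $Z=\{z_1,z_2,z_3\}$ *exceptional* if it has four fragments: one fragment $B_{ij}$ for each attachment pair $\{z_i,z_j\}$, and one fragment $B_0$ attached to all of $Z$. In this case each $z_i$ has degree 3, with one edge in each of its fragments.

A vertex set $S$ *covers* $(C,Z)$ if it contains $Z$ and meets $X(Y)$ for every $Z$-free bead $Y$.

**Lemma 3.** Let $Z=\{x,y,z\}$ be admissible and not exceptional, and let $S$ cover $(C,Z)$. Then $C$ has a drawing inside a triangle with vertices $x,y,z$ such that the side $xy$ is a path of $C$ and all vertices outside $S$ are flat.

*Proof.* We use induction on the number of vertices.

**Case 1:** $C$ has no $Z$-free bead. By Lemma 1, each fragment of $Z$ with two attachments is a path, and there is at most one for each pair. Let there be $t$ such fragments and $f$ fragments with three attachments. Then $t\le3$ and $2t+3f\le9$. Since $Z$ is not exceptional, $t+f\le3$.

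So we can assign to the fragments distinct pairs of their attachments. Since $C-z$ is connected, some fragment attaches to $x$ and $y$, and we can ensure that the pair $\{x,y\}$ is used. Apply Lemma 2 to these pairs, beginning with the fragments that have two attachments. Draw the resulting paths as sides of a triangle.

From now on, every fragment $B$ has an attachment $a\notin Z$. This vertex is interior to a path $Q$, lies on no other path, and belongs to no other fragment. As $B$ does not arch $Q$, it has an attachment $b\notin Q$. Add an $ab$-path by Lemma 2 and draw it straight.

We maintain that the line of each path contains no vertex outside that path. In particular, $b$ is not on the line of $Q$. So we can slide $a$ slightly along $Q$ until the line $ab$ contains no further vertex. We then place the new vertices off all earlier lines. When no fragment is left, we have a drawing in which all vertices outside $Z$ are flat.

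For the planar model, embed $C$ with $Z$ on the outer face, and enclose it by three auxiliary curves that join the vertices of $Z$. Nothing lies between one of the initial paths and the curve with the same ends, since a fragment there would arch the path. So the path can replace the curve.

We maintain that each inner face of $H$ and the remaining curves is drawn as a convex polygon. The next fragment lies in such a face. The vertex $a$ is interior to a side of this polygon, and $b$ is not on the line of that side. Hence the segment $ab$ splits the polygon into two convex polygons, and no crossing arises.

**Case 2:** $C$ has a $Z$-free bead. Let $Y$ be a maximal one, with poles $p,q$. Obtain $C'$ by replacing $Y$ with an edge $pq$. Then $p$ and $q$ have degree 2 in $C'$, and $Z$ is still admissible and not exceptional. A $Z$-free bead of $C'$ that contains $p$ or $q$ contains the edge $pq$, which would contradict the maximality of $Y$. All other $Z$-free beads of $C'$ are beads of $C$. So we can draw $C'$ by induction.

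Choose $s\in S\cap X(Y)$. The triple $\{p,q,s\}$ is admissible in $Y$. It is not exceptional, since $p$ has degree 2 in $Y$. Every $\{p,q,s\}$-free bead of $Y$ is a $Z$-free bead of $C$ with the same poles. By induction, we draw $Y$ in a triangle $pqs$, with a path along $pq$ and all corners in $S\cup\{p,q\}$.

Map this triangle projectively onto a thin triangle that lies inside $xyz$ and has the edge $pq$ of $C'$ as its base. This preserves flatness. If the triangle is thin enough, it contains no further vertex of $C'$, and in the planar model no edge enters it. In the crossing model, a generic choice of the apex and the map keeps the new vertices off the other edges. ∎

Exceptional triples can be avoided at no cost.

**Lemma 4.** Let $C\neq K_4$, let $F$ be a set of degree-2 vertices, and let $S$ cover $(C,Z)$ for an exceptional triple $Z$. Then there are an admissible non-exceptional triple $Z'$ and a cover $S'$ of $(C,Z')$ with $|S'\setminus F|\le|S\setminus F|$.

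*Proof.* We replace $z_1$ by a vertex $w$ in both $Z$ and $S$. As $z_1\notin F$, this does not increase $|S\setminus F|$. We choose $w$ such that $z_1$ has three paths to $Z'=\{w,z_2,z_3\}$ that share only $z_1$. Then $z_1$ is not an inner vertex of a $Z'$-free bead. So every $Z'$-free bead is $Z$-free, and $S'$ is a cover.

Suppose first that some $B_{ij}$, say $B_{12}$, is not a single edge. Let $w$ be the neighbor of $z_1$ in $B_{12}$. The three paths are the edge $z_1w$, a path through $B_0$ to $z_2$, and a path through $B_{13}$ to $z_3$. In a planar embedding, the face between $B_{12}$ and $B_{13}$ at $z_1$ contains $Z'$. Moreover, $Z'$ is not exceptional, since two edges of $z_3$ lie in the fragment containing $z_1$.

Otherwise $Z$ induces a triangle. Let $w_i$ be the third neighbor of $z_i$. As $C\ne K_4$, we may assume $w_2\ne w_3$. Put $w=w_2$. The three paths are $z_1z_2$, $z_1z_3$, and a path through $B_0$ to $w$. The triple $Z'$ is admissible, since any two edges at $z_2$ share a face. It does not induce a triangle. So if it is exceptional, the first case applies to it. ∎

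**Lemma 5.** For $Z$-free beads $Y$ and $Y'$, the sets $X(Y)$ and $X(Y')$ are disjoint or nested.

*Proof.* Suppose that $Y$ and $Y'$ intersect and neither contains the other. By biconnectivity, each contains both edges that leave the other. Hence they cover $C$, and all their poles lie in both. Every vertex of $Z$ is one of these poles. So $Z\subseteq V(Y)$, which is impossible for a $Z$-free bead.

It remains to consider $Y'\subsetneq Y$. Then $Y$ contains both edges leaving $Y'$, so all vertices of $Y'$ are inner vertices of $Y$. This settles the crossing model.

In the planar model, let $s\in X(Y)\cap X(Y')$ and $s'\in X(Y')$. Embed $Y$ with its poles and $s$ on the outer face. The outer cycle passes through $Y'$, so replacing $Y'$ by an edge yields an outer edge. Now reinsert $Y'$, embedded with its poles and $s'$ on the outer face and mirrored if necessary. This shows that $s'\in X(Y)$. ∎

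**Bridges.** Let $G$ be a connected subcubic graph. Deleting its bridges leaves single vertices and biconnected graphs. We call the latter *pieces*. Given a root piece $C_0$, let $r_C$ denote the vertex of a piece $C\ne C_0$ that is closest to $C_0$. The next lemma holds in all three models.

**Lemma 6.** Suppose that every piece is drawn, with $r_C$ extreme in each piece $C\ne C_0$. Then $G$ has a drawing in which every corner is a corner of a piece and is not incident to a bridge.

*Proof.* Add the bridges in order of their distance from $C_0$. Let $wr$ be the next one, with $w$ already drawn. If $w$ is not yet flat, draw $wr$ as a short extension of an edge at $w$. Otherwise draw it as a short edge in any unused direction.

If $r=r_C$, attach a small copy of the drawing of $C$, turned such that an edge at $r$ extends $wr$. As $r$ is extreme, the copy meets the bridge only in $r$. Every end of a bridge becomes flat unless it is a leaf. ∎

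**Algorithm.** For a piece $C$, let $F_C$ be the set of its vertices that are incident to a bridge. They have degree 2 in $C$. For an admissible triple $Z$, let $c(C,Z)$ be the minimum of $|S\setminus F_C|$ over all covers $S$ of $(C,Z)$.

**Theorem 1.** For subcubic graphs, $\operatorname{seg}_2$ and $\operatorname{seg}_\times$ can be computed in polynomial time. If $G$ is connected and is neither a tree nor $K_4$, the value is

$$\frac{\eta}{2}+\min_{C_0}\Big(\min_Z c(C_0,Z)+\sum_{C\neq C_0}\ \min_{Z\ni r_C}c(C,Z)\Big),\tag{2}$$

where $Z$ ranges over the triples that are admissible in the respective model.

*Proof.* Components can be drawn separately. A tree needs $\eta/2$ segments [3], and $K_4$ needs six. For the other connected graphs, Lemmas 3, 4, and 6 together with (1) show that (2) is an upper bound. Here we use that a triple containing the degree-2 vertex $r_C$ is never exceptional.

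Conversely, consider any drawing of $G$. Let $C_0$ contain an extreme vertex of the union of all pieces. In the planar model, $C_0$ then lies in the outer face of every other piece $C$, so $r_C$ lies on that face. For $C_0$, let $Z$ consist of three extreme vertices. For $C\ne C_0$, let $Z$ consist of $r_C$ and two other extreme vertices. These triples are admissible.

For a piece $C$, let $S$ consist of $F_C$ and the corners of $G$ in $C$. Observation 1 gives $Z\subseteq S$. It also shows that every $Z$-free bead $Y$ has an extreme inner vertex $s$, and that $s\in S$. In the planar model, the connected graph $C-Y$ contains a vertex of $Z$ and so lies in the outer face of $Y$. Thus both poles lie on that face, as does $s$. In both models we get $s\in X(Y)$. So $S$ covers $(C,Z)$, and (2) is a lower bound.

It remains to evaluate (2). There are $O(n^3)$ triples and $O(n^2)$ beads, since a bead is a side of a cut with two edges. Admissibility is a planarity test after adding a vertex adjacent to the triple. By Lemma 5, $c(C,Z)$ equals $|Z\setminus F_C|$ plus the number of inclusion-minimal sets among those $X(Y)$ for which $Y$ is $Z$-free and $X(Y)\cap F_C=\emptyset$. ∎

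A triconnected graph has no beads. This extends the result of [7, 8] to nonplanar graphs.

**Corollary 1.** Every triconnected cubic graph $G\ne K_4$ with $n$ vertices has $\operatorname{seg}_\times(G)=n/2+3$.

## 3 Triconnected Cubic Graphs in Space

**Overview.** The construction of Lemma 3 stays in one plane. To leave it, we *release* some paths at an end, that is, we let them bend at the adjacent vertex. As in the algorithm of Okamoto et al. [9], skew lines then prevent crossings. We show that one release per five vertices suffices.

Call the last coordinate the *height*. In any of the three models, a drawing is *upright* if some path, the *base*, is drawn straight at height 0 and all other vertices have positive height.

Let $G$ be a triconnected cubic graph with $n$ vertices, let $xy$ be an edge, and put $C=G-xy$. Let $z$ be a neighbor of $x$ in $C$, and put $Z=\{x,y,z\}$. The graph $C$ is biconnected. It has no $Z$-free bead, since such a bead would avoid $x$ and $y$ and give a cut with two edges in $G$.

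**Construction of ears.** We use Lemma 2 to build an archfree system. First add the edge $xz$, and also $zy$ if it is an edge. By Lemma 1, the other edge at $x$ lies in a fragment attached to all of $Z$. Add an $xy$-path $E_0$ through it. If $zy$ is not an edge, consider the fragment containing the remaining edge at $y$. It does not arch $E_0$, so it attaches to $z$, and we add a $zy$-path through it. Let $E_1$ be the edge $xz$ followed by the $zy$-path.

We call $E_0$, $E_1$, and all later paths *ears*, and we orient each ear arbitrarily. From now on, every attachment is interior to exactly one ear, and every fragment attaches to at least two ears. While a fragment remains, choose two such ears and take the *first* attachment of the fragment on each. Join these attachments by a new ear, using Lemma 2. The two chosen ears are its *parents*.

In the end, each vertex is an end of exactly one ear other than $E_0$. The *host* of a vertex is the ear that has it in its interior; the host of $x$ and $y$ is $E_0$. Choosing first attachments has the following effect.

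**Observation 2.** Let $v$ be an end of an ear $R\neq E_0$, and let $S$ be the host of $v$. Let $T$ have parents $R,S$, and let $E$ have parents $T,S$. Then the ends of $T$ and $E$ on $S$ lie on the same side of $v$.

This is clear for $R=E_1$. Otherwise $T$ and $E$ lie in the fragment from which $R$ was taken, so their ends on $S$ come after $v$.

**Choice of the released ends.** Define a graph $A$ whose nodes are the ears. Each vertex $v\ne x$ contributes an edge, which joins the host of $v$ to the other ear containing $v$. Then $A$ is simple and has $n-1$ edges. Each node has at most two earlier neighbors. A *diamond* consists of two triangles that share an edge.

**Lemma 7.** All diamonds of $A$ can be destroyed by deleting at most $(n-1)/5$ edges. The later ear of each deleted edge has an interior vertex.

*Proof.* The last node of a diamond has degree 2 in it. So if its nodes are $a<b<c<d$, then $abc$ is a triangle. Choose a diamond with $b$ as late as possible, delete $ab$, and repeat. Since $b\ne E_0$ has the later neighbor $c$, it has an interior vertex.

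The other four edges of the diamond join $c$ and $d$ to their earlier neighbors. We claim that no remaining diamond $D$ contains any of them. The second node of $D$ is not later than $b$. Hence, if $D$ contains an edge from $c$ or $d$ to an earlier node, it contains the triangle formed by that node $c$ or $d$ and its two earlier neighbors. For $c$, this triangle uses the deleted edge $ab$. For $d$, it uses $ab$, $ac$, or $bc$, all of which are now excluded.

So the chosen diamonds are edge-disjoint, and each has five edges. ∎

Let $A'$ be the resulting graph. We call $x$ and the vertices whose edges were deleted *released*. All other vertices are *tied*.

**Placement of the ears.**

**Lemma 8.** The graph $G-xy$ has an upright spatial drawing with base $E_0$ and at most $\lceil n/5\rceil$ corners other than $x$ and $y$.

*Proof.* Each ear $E$ receives a line $\ell(E)$. The line $\ell(E_0)$ contains all of $E_0$. For $E\ne E_0$, the line contains the interior vertices and the tied ends of $E$, in their order along $E$. The edge of such an ear at a released end is a *connector*. Each connector causes at most one corner, so the number of corners other than $x,y$ is at most $1+\lfloor (n-1)/5\rfloor=\lceil n/5\rceil$.

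We draw the ears in order and maintain three invariants.

- **(I1)** The drawing is crossing-free and upright.
- **(I2)** If two ears are adjacent in $A'$, their lines meet exactly in the corresponding tied vertex. Otherwise their lines are skew.
- **(I3)** If the plane spanned by the lines of two adjacent ears contains a vertex, it contains the line of an ear through that vertex.

By (I2), a vertex lies only on the line of its host and, if it is tied, on the line of the other ear containing it. In particular, no connector lies on the line of an ear.

Draw $E_0$ at height 0. Let $E$ be the next ear, with ends $u,u'$ whose hosts are $S,T$. If $E\ne E_1$, no drawn ear ends at $u$ or $u'$. So we may slide these vertices slightly along $\ell(S)$ and $\ell(T)$ without affecting the invariants. In each of the following cases, we place the interior vertices of $E$ at positive height and off all planes in (I3) that do not contain $\ell(E)$.

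**Case 1:** $E$ has a released end. This includes $E=E_1$. Then $E$ has an interior vertex. Let $\ell(E)$ be a generic line through the tied end, or a generic line if there is none. This gives (I2) and (I3). A new connector joins a released end to a generic point, so it meets the rest of the drawing only at its ends.

**Case 2:** Both ends are tied, and $S,T$ are not adjacent. Then $\ell(S)$ and $\ell(T)$ are skew. Let $m$ be any third line. If every line joining $\ell(S)$ to $\ell(T)$ were coplanar with $m$, then $\ell(S)$ and $\ell(T)$ would lie in one plane through $m$. Coplanarity is a polynomial condition, so almost every choice of $u,u'$ makes $\ell(E)=uu'$ skew to $m$.

Apply this to the lines of all other ears and of all connectors not incident to $u$ or $u'$. Then $\ell(E)$ contains no further vertex, so the remaining connectors meet it only in $u$ or $u'$. Moreover, for almost every $u'$, the plane through $\ell(S)$ and $u'$ contains no other old vertex outside $\ell(S)$. The same holds for $\ell(T)$ and $u$. All invariants are preserved.

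**Case 3:** Both ends are tied, and $S,T$ are adjacent. Let $S$ be the earlier ear, and let $\Pi$ be the plane of $\ell(S)$ and $\ell(T)$. No other drawn ear has its line in $\Pi$. Otherwise, by (I2), it would form a diamond with $S$, $T$, and $E$ in $A'$.

Sliding $u,u'$ yields an open set of lines in $\Pi$. Almost all of them are skew to the lines of the other ears. Almost all also avoid, except at $u$ and $u'$, the connectors that do not lie in $\Pi$. No new plane arises in (I3).

It remains to consider a connector $vv'$ in $\Pi$. Let $R$ be its ear and $v$ its released end. By (I3), $v$ and $v'$ lie on $\ell(S)\cup\ell(T)$. Now $v$ lies only on the line of its host, which is earlier than $R$. The vertex $v'$ lies only on $\ell(R)$ and possibly on the line of a later ear ending at $v'$. Hence $S$ is the host of $v$, and either $T=R$ or $T$ ends at $v'$.

Let $w$ be the tied end of $T$ on $S$. If $T=R$, then $T$ has both ends on $S$, so $T=E_1$, $v=x$, and $w=y$. Otherwise Observation 2 applies. In both cases, $w$ and $u$ lie on the same side of $v$. So they lie strictly on one side of the line $vv'$ in $\Pi$. Since $u'$ lies on the segment $wv'$, the segment $uu'$ can meet the connector only in a common end $u'=v'$. ∎

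**Universal upper bound.** We still have to insert the edge $xy$. The next lemma holds in all three models. It uses a linear system of the kind introduced by Tutte [13].

**Lemma 9.** Let $xy$ be an edge of a cubic graph $G$. Suppose that $G-xy$ has an upright drawing whose base joins $x$ and $y$, with $t$ corners other than $x$ and $y$. Then $G$ has a drawing with at most $t+3$ corners.

*Proof.* Let $w$ be an interior vertex of the base. Let $K$ consist of $x,y,w$ and all corners. Write each other vertex as a convex combination of the two neighbors between which it lies.

Given the positions of $K$, this linear system has a unique solution. Otherwise some coordinate of a homogeneous solution would, after a change of sign, attain a positive maximum on a set $M$ disjoint from $K$. With each vertex, $M$ would contain its two designated neighbors. This fails at a vertex that is extreme in $M$ in the given drawing.

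Raise $w$ slightly and solve the system again. By continuity, the drawing remains valid in its model, and all vertices outside $K$ remain flat. Now all vertices except $x$ and $y$ have positive height. So we can add the edge $xy$. ∎

Lemmas 8 and 9, together with (1), yield the following bound.

**Theorem 2.** Every triconnected cubic graph $G$ with $n$ vertices satisfies $\operatorname{seg}_3(G)\le\lceil 7n/10\rceil+3$.

## 4 Biconnected and Connected Cubic Graphs

We treat all three models at once. Put $\beta=1/4$ in the planar and crossing models, and $\beta=1/3$ in the spatial model.

**Lemma 10.** Let $Y$ be a biconnected subcubic graph with $k-2$ vertices of degree 3, and let $x,y$ be two vertices of degree 2. In the planar model, assume that $Y+xy$ is planar. Then $Y$ has an upright drawing with a base from $x$ to $y$ and at most $\beta k$ corners of degree 3.

*Proof.* We use induction on the number of vertices.

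**Case 1:** Some bead $Y'$ contains neither $x$ nor $y$. Let $p,q$ be its poles and $a,b$ their respective outside neighbors. Biconnectivity gives $a\ne b$. Contract $Y'$ to a vertex $w$ of degree 2. By induction, draw the contracted graph, and draw $Y'$ with a base from $p$ to $q$. The two values of $k$ add up to that of $Y$.

Insert a small affine copy of $Y'$ with $q$ at $w$ and its base on the edge $wa$. Then $p$ is flat. If $w$ was flat, so is $q$. If $w$ was on the base, we let the copy point upward.

If $w$ was a corner, choose the affine map such that the edge of $Y'$ at $q$ outside its base extends $bw$. Again $q$ is flat. The copy lies in a halfplane or halfspace that meets $bw$ only in $w$. So the drawing remains valid and upright in every case.

**Case 2:** There is no such bead. Consider the multigraph $Y+xy$. A cut with two edges cannot contain the added edge, since $Y$ has no bridge. So one of its sides avoids $x$ and $y$. This side contains no bead and is therefore a path. Suppressing all degree-2 vertices of $Y+xy$ thus gives a 3-edge-connected cubic multigraph $G'$ with $k$ vertices.

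If $k=2$, then $Y$ is a cycle, and we draw it as a triangle. Otherwise $k\ge4$ is even, and $G'$ is simple and triconnected. In the plane, apply Lemma 3 to $G'-xy$ with an admissible triple $S=Z=\{x,y,z\}$. This gives one corner of degree 3, and $1\le k/4$. In space, Lemma 8 gives at most $\lceil k/5\rceil\le k/3$ such corners. Finally, reinsert the suppressed vertices. ∎

**Universal upper bounds.** Let $C$ be a biconnected subcubic graph with $k$ vertices of degree 3. Delete an edge $xy$, or a degree-2 vertex with neighbors $x,y$. The blocks of the remaining graph form a chain from $x$ to $y$, and the blocks with a cycle are pairwise disjoint.

Draw these blocks by Lemma 10, far apart and with their bases on one line. Draw the other edges along this line. We call the result a *chain drawing*. It is upright, and all its cut vertices are flat. Apart from $x$ and $y$, at most $\beta k$ of its corners have degree 3 in $C$. Lemma 9 and (1) now give the next theorem.

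**Theorem 3.** A biconnected cubic graph with $n$ vertices can be drawn with at most $3n/4+3$ segments in the planar and crossing models, and with at most $5n/6+3$ segments in the spatial model.

**Theorem 4.** A connected cubic graph with $n$ vertices and at least one bridge can be drawn with at most $(5n+4)/6$ segments in the planar and crossing models, and with at most $(7n+6)/8$ segments in the spatial model.

*Proof.* Choose a root piece $C_0$, and let $r_{C_0}$ be any of its degree-2 vertices. Let $k_C$ be the number of degree-3 vertices of a piece $C$. This number is even.

Take a chain drawing of $C-r_C$, with a base from $x$ to $y$. Place $r_C$ at negative height, so that it is extreme. If $x$ has degree 3 in $C$, put $r_C$ on the extension of the edge at $x$ that leaves the base. This makes $x$ flat.

Thus $C$ has at most $\lfloor\beta k_C\rfloor+1$ corners of degree 3, and none if $k_C=0$. This is at most $\alpha(k_C+2)$, where $\alpha=1/3$ if $\beta=1/4$ and $\alpha=3/8$ if $\beta=1/3$. Indeed, the inequality holds without rounding for $k_C\ge6$, and the values $k_C=0,2,4$ are checked directly.

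Every degree-2 vertex of a piece is incident to a bridge. By Lemma 6, the whole graph therefore has a drawing with at most $\alpha\sum_C(k_C+2)$ corners.

Contracting the pieces yields a tree. A piece $C$ of degree $d$ in this tree has $(k_C+2)+(d-2)$ vertices. Every other node has degree $d=3$ and represents $d-2$ vertices. The terms $d-2$ sum to $-2$ over a tree, so $\sum_C(k_C+2)=n+2$. By (1), there are at most $n/2+\alpha(n+2)$ segments. ∎

The bounds of Theorem 4 are at least those of Theorem 3 for $n\ge28$ and $n\ge54$, respectively. From these values on, they hold for all connected cubic graphs.

**Existential lower bound.** Okamoto et al. [9] obtain the lower bound $(5n+4)/6$ by attaching subdivided copies of $K_4$ to a tree. In space, $K_{3,3}$ forces more corners.

**Proposition 1.** For every $j\ge2$, there is a connected cubic graph $G$ with $n=8j-2$ vertices and $\operatorname{seg}_3(G)=(7n+6)/8$.

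*Proof.* Take a tree with $j$ leaves and $j-2$ vertices of degree 3. Identify each leaf with the subdivision vertex of its own copy of $K_{3,3}$ with one subdivided edge.

A copy is nonplanar, so in a spatial drawing it does not lie in a plane. Hence it has at least four extreme vertices. At least three of them differ from the subdivision vertex and are corners by Observation 1. By (1), there are at least $n/2+3j=(7n+6)/8$ segments. Theorem 4 gives equality. ∎

## 5 Further Results and Open Problems

The lower-bound graphs of [9] for the biconnected case are Hamiltonian. Hence Theorem 3 is also tight, up to the additive constant, for Hamiltonian cubic graphs. Our planar and spatial upper bounds also apply to the line cover numbers of [1], since every segment lies on a line.

Theorem 1 does not cover the spatial model. Durocher et al. [4] suspected that computing $\operatorname{seg}_3$ is NP-hard for subcubic graphs, and this remains open. Our constructions also use very thin and very small parts. Can the bounds in Table 1 be attained on a grid of polynomial size?

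## References

1. S. Chaplick, K. Fleszar, F. Lipp, A. Ravsky, O. Verbitsky, A. Wolff. Drawing graphs on few lines and few planes. *J. Comput. Geom.* 11(1), 2020.
2. S. Cornelsen, G. Da Lozzo, L. Grilli, S. Gupta, J. Kratochvíl, A. Wolff. The parametrized complexity of the segment number. *Proc. GD 2023*. arXiv:2308.15416.
3. V. Dujmović, D. Eppstein, M. Suderman, D. R. Wood. Drawings of planar graphs with few slopes and segments. *Comput. Geom.* 38:194–212, 2007.
4. S. Durocher, D. Mondal, R. I. Nishat, S. Whitesides. A note on minimum-segment drawings of planar graphs. *J. Graph Algorithms Appl.* 17(3):301–328, 2013.
5. I. Goeßmann, J. Klawitter, B. Klemz, F. Klesen, S. Kobourov, M. Kryven, A. Wolff, J. Zink. The segment number: Algorithms and universal lower bounds for some classes of planar graphs. *Proc. WG 2022*. arXiv:2202.11604.
6. S.-H. Hong, H. Nagamochi. Convex drawings of hierarchical planar graphs and clustered planar graphs. *J. Discrete Algorithms* 8(3), 2010.
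7. A. Igamberdiev, W. Meulemans, A. Schulz. Drawing planar cubic 3-connected graphs with few segments: Algorithms & experiments. *J. Graph Algorithms Appl.* 21(4):561–588, 2017.
8. D. Mondal, R. I. Nishat, S. Biswas, M. S. Rahman. Minimum-segment convex drawings of 3-connected cubic plane graphs. *J. Comb. Optim.* 25(3), 2013.
9. Y. Okamoto, A. Ravsky, A. Wolff. Variants of the segment number of a graph. *Proc. GD 2019*. arXiv:1908.08871.
10. M. S. Rahman, T. Nishizeki, M. Naznin. Orthogonal drawings of plane graphs without bends. *J. Graph Algorithms Appl.* 7(4), 2003.
11. M. A. H. Samee, M. J. Alam, M. A. Adnan, M. S. Rahman. Minimum segment drawings of series-parallel graphs with the maximum degree three. *Proc. GD 2008*.
12. A. Schulz. Drawing graphs with few arcs. *J. Graph Algorithms Appl.* 19(1), 2015.
13. W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13:743–767, 1963.
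14. P. Wollan. Bridges in highly connected graphs. *SIAM J. Discrete Math.* 24(4), 2010.
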